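\documentclass[11pt]{article}
\usepackage[text={6in,8.5in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Bounded Leaps and the Number of Samples\\Needed to Spread One Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In self-stabilizing bit dissemination, one of $n$ agents holds the correct binary opinion. The others must come to share it, from any starting configuration, by looking in each round at the opinions of $\ell$ random agents. For agents without memory, convergence in polylogarithmic time was known to be impossible for constant $\ell$ and possible for $\ell$ of order $\sqrt{n \log n}$. We show that there is a sharp threshold at $\ell = \log_{5/4} n$. Below it by any constant factor, every memoryless protocol needs polynomially many rounds. Above it by any constant factor, a damped form of the minority rule converges in $O(\log^2 n)$ expected rounds. We then show that a single bit of memory removes the threshold: three samples per round and a coin of bias $\Theta(1/\log n)$ give the optimal expected time $O(\log n)$. The lower bound shares a viewpoint with the analysis of bounded tau-leaping for chemical reaction networks, in which a trajectory is cut into stretches of nearly constant rates and a count can fall only in proportion to its size.
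\end{abstract}

\section{Introduction}

A few informed individuals can steer a whole animal group, even when the others cannot tell who is informed~\citep{couzin05}. The \emph{bit dissemination} problem isolates the algorithmic part of this phenomenon. Each of $n$ agents displays an opinion, $0$ or $1$. One agent, the source, always displays the correct opinion. In every round each of the others looks at $\ell$ random agents and revises its own opinion. Communication is \emph{passive}: an agent shows nothing except its opinion. The protocol must also be \emph{self-stabilizing}: from every starting configuration, all agents must end up with the correct opinion and keep it.

These requirements pull in opposite directions. Since everyone but the source may start out wrong, a lone dissenter must be able to overturn a consensus. Yet to finish, the population must get rid of its last dissenters, who look exactly like the source.

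The conflict is milder if agents may send messages that differ from their opinions, and fast protocols with very short messages are known~\citep{boczkowski17,dudek18,bastide21}. For passive communication, \citet{korman22} obtain convergence in $O(\log^{5/2} n)$ rounds with high probability, using $\Theta(\log n)$ samples per round and $O(\log\log n)$ bits of memory. They leave open whether a constant number of samples is enough. Memoryless agents need linear parallel time if they are activated one at a time~\citep{becchetti23}. In synchronous rounds, however, \citet{becchetti24} show that the memoryless \emph{minority rule} converges in $O(\log^2 n)$ rounds with high probability when $\ell = \Omega(\sqrt{n\log n})$. In the other direction, \citet{darchivio24} prove that memoryless protocols with constant $\ell$ need $n^{1-o(1)}$ rounds. These are the best bounds we know of, and they leave two questions. What is the smallest sample size with which memoryless agents converge in polylogarithmic time? And does the lower bound for constant $\ell$ survive if agents have constant memory?

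In this paper we answer both questions. The smallest sample size is $(1+o(1))\log_{5/4} n \approx 4.48 \ln n$. For every fixed $\eta>0$, we give a memoryless protocol with about $(1+\eta)\log_{5/4} n$ samples that converges in $O(\log^2 n)$ expected rounds (Theorem~\ref{thm:upper}). We also prove that with $(1-\eta)\log_{5/4} n$ samples or fewer, every memoryless protocol needs $n^{\eta/2-o(1)}$ rounds (Theorem~\ref{thm:lower}).

Our lower bound shares a viewpoint with work in stochastic chemical kinetics. To bound the cost of simulating a reaction network, \citet{soloveichik09} cuts a trajectory into \emph{leaps}, within which every rate stays close to a frozen value. His key observation is that a count can decrease only at a rate proportional to itself. Changes are therefore multiplicative, and there is room for only logarithmically many short leaps. We use none of his theorems directly, but we ask the same question of the number of dissenters: by what factor can it fall? While dissenters are rare their growth rate is nearly frozen, and it cannot be small, because the source has to be able to spread. So a fast protocol must remove them in one enormous fall, and the largest fall that $\ell$ samples allow in both directions is by a factor of about $(5/4)^\ell$.

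Finally we turn to memory. One bit per agent, changed rarely, acts as a slowly drifting rate constant. It holds the growth rate of the dissenters low for one leap, and it raises the rate again afterwards. This yields a protocol with three samples and $O(\log n)$ expected convergence time (Theorem~\ref{thm:bit}), so the lower bound does not extend to constant memory. The protocol uses a coin whose bias depends on an upper bound on $\log n$.\footnote{This is comparable to choosing a sample size of order $\log n$. Our lower bound allows the protocol to depend on $n$ in any way.}

\section{Model and Definitions} \label{sec:model}

There are $n$ agents. The \emph{source} displays a fixed opinion $z\in\{0,1\}$. In each round every other agent samples $\ell$ agents, independently and uniformly with replacement, and sees their opinions. All of these agents then update simultaneously, using independent randomness. We write $X_t$ for the number of agents with opinion $1$ after $t$ rounds, and $x_t = X_t/n$. The \emph{convergence time} is the first round from which all agents display $z$ forever. An upper bound on it must hold for both values of $z$ and for all initial opinions and memory contents.

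A protocol is \emph{memoryless} if an agent keeps only its opinion from one round to the next. It is specified by the probabilities $g_a(k)$ that an agent with opinion $a$ adopts opinion $1$ after seeing $k$ ones. Let
$$P_a(x) = \E\, g_a(\Bin(\ell,x)), \qquad F(x) = xP_1(x) + (1-x)P_0(x).$$
We call $F$ the \emph{mean map}. Apart from the effect of the source, it is the expected value of $x_{t+1}$ given $x_t = x$.

We always assume $g_0(0)=0$ and $g_1(\ell)=1$. Otherwise one of the two consensus states is left with a fixed positive probability on every visit, and the convergence time is infinite. The \emph{growth rates} of the two opinions when rare are
$$R_1 = g_1(0) + \ell\, g_0(1), \qquad R_0 = (1-g_0(\ell)) + \ell\,(1-g_1(\ell-1)).$$
For example, $R_1=F'(0)$ is the expected number of ones that a single one produces among zeros. We use the word \emph{leap} informally, for a run of rounds during which the relevant growth rate stays close to a fixed value.

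Throughout, $d(p)=\min(p,1-p)$. Asymptotic notation refers to $n\to\infty$ with all constants fixed.

\section{Dissemination Examples} \label{sec:examples}

Three familiar rules show what can go wrong. Under the \emph{majority rule} with $\ell\ge3$, both growth rates are $0$. Dissenters disappear quickly, but the source is ignored along with them. Under the \emph{voter rule}, an agent copies one sample, and both growth rates are $1$. The source eventually wins, but only at the speed of a random walk.

Under the \emph{minority rule}, an agent adopts the opinion that is rarer in its sample, unless the sample is unanimous. Both growth rates equal $\ell$, so the source spreads quickly. As \citet{becchetti24} observed, the rule can still finish, by jumping to consensus from far away.

To see where the number $5/4$ comes from, suppose a fraction $x<1/2$ of the agents holds opinion $1$. Under the minority rule, an agent adopts $0$ if it sees no ones, which has probability $(1-x)^\ell$. It also adopts $0$ if it sees mostly, but not only, ones, which has probability roughly $(4x(1-x))^{\ell/2}$. The two expressions meet at $x=1/5$, where both equal $(4/5)^\ell$. Thus if $(4/5)^\ell \ll 1/n$, then from $x=1/5$ everyone adopts opinion $1$ in a single round. Likewise, from $x=4/5$ everyone adopts $0$.

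The difficulty is to reach these two points. With logarithmic $\ell$, a round started elsewhere may leave many dissenters. These multiply and cause another jump, and the motion is chaotic.

\section{Damped Minority} \label{sec:upper}

\subsection{The Protocol}

We modify the minority rule so that a small minority tends to grow to exactly $1/5$ of the population. The result is shown in Figure~\ref{fig:damped}. An agent's own opinion plays no role, so we write $g$ for $g_0=g_1$.

\begin{figure}[t]
\fbox{\begin{minipage}{5.8in}
\begin{enumerate}
\item[1.] Sample $\ell$ opinions. Let $k<\ell/2$ be the number of times the rarer opinion occurs (possibly $k=0$).
\item[2.] If $k>k_1$, adopt the rarer opinion.
\item[3.] Otherwise adopt the rarer opinion with probability $\frac15\min(k/k_0,\,1)$, and the more common opinion with the remaining probability.
\end{enumerate}
\end{minipage}}
\caption{One round of damped minority. Here $\ell$ is odd, $k_0=\lceil\beta\ell\rceil$ and $k_1=\lceil\delta\ell\rceil$, for constants $0<\beta\ll\delta\ll1$.}
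\label{fig:damped}
\end{figure}

The mean map has three parts on $[0,1/2]$. Below $\beta$ it is nearly linear, with slope about $1/(5\beta)$. Between $\beta$ and $\delta$ it is nearly flat at height $1/5$. Between $\delta$ and $1/2$ it is close to $1$. A growing minority that lands on the flat part moves to $1/5$ and then wins outright.

\subsection{Upper Bound on the Number of Rounds}

\begin{theorem} \label{thm:upper}
For every $\eta>0$ there are constants $\beta,\delta>0$ such that the following holds for all large $n$. If $\ell$ is the least odd integer with $\ell\ge(1+\eta)\log_{5/4}n$, then damped minority converges in $O(\log^2 n)$ expected rounds.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

Agents can ignore extra samples, so any larger sample size works as well. Since the bound holds from every configuration, $O(\log^3 n)$ rounds suffice with high probability.

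The obstacle in the proof is that some orbits of the mean map miss the flat part forever. Rather than follow individual orbits, we follow a measure. A rare opinion grows in multiplicative steps, so the measure that gives the count $i$ weight $1/i$ is almost preserved during growth. On the scale of $\log i$, the flat part occupies most of one step, and it removes most of this mass. The mass that remains is spread thinly by the steep parts of $F$. We use this to construct a weight function that shrinks by a factor $1-1/\ln n$ in every round. This is a discrete version of the method used to study escape from expanding maps~\citep{pianigiani79}.

\section{On the Sample Size Required Without Memory} \label{sec:lower}

Could a cleverer rule manage with fewer samples? The next theorem shows that the calculation of Section~\ref{sec:examples} limits every memoryless protocol, including those that are asymmetric or that use the agent's own opinion.

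\begin{theorem} \label{thm:lower}
Consider any memoryless protocol for $n$ agents with sample size $\ell$, and any integer $T$ with
$$2\le T\le \frac{\sqrt{n\,(4/5)^\ell}}{20\,\ell\sqrt{\ln n}}.$$
For some source opinion and some starting configuration, the convergence time exceeds $T$ with probability at least $1/2$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

In particular, polylogarithmic time requires $\ell\ge\log_{5/4}n-O(\log\log n)$. For constant $\ell$ the bound of \citet{darchivio24}, which also starts from the mean map, is stronger than ours. The point of Theorem~\ref{thm:lower} is that it remains polynomial all the way up to the threshold.

The idea is as follows. If either growth rate is at most $1$, the source cannot spread quickly. If both exceed $1$, then an opinion whose frequency is below about $1/(\ell T)$ loses at most a $1/T$ fraction of its expected count per round. Its extinction then takes a long leap, unless it begins with a very large fall. A large fall to $0$ must start from a frequency between $1/5$ and $4/5$, and so must a large fall to $1$. An agent has to tell these two frequencies apart from its sample, and the error of such a test~\citep{chernoff52} is at least about $(4/5)^\ell$.

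\section{One Bit of Memory} \label{sec:bit}

The lower bound rests on the fact that a growth rate is a fixed number. With memory it can change. In the protocol of Figure~\ref{fig:bit}, each agent stores a private bit, its \emph{preference}, which slowly turns against the prevailing opinion.

\begin{figure}[t]
\fbox{\begin{minipage}{5.8in}
\begin{enumerate}
\item[1.] Sample three opinions. If they agree, adopt that opinion.
\item[2.] Otherwise toss a fair coin. On heads adopt the majority opinion of the sample, and on tails adopt the preference.
\item[3.] With probability $\eps$, set the preference to the opposite of the first sampled opinion.
\end{enumerate}
\end{minipage}}
\caption{One round of the preference protocol.}
\label{fig:bit}
\end{figure}

\begin{theorem} \label{thm:bit}
There is a constant $c_0>0$ such that for all large $n$ and all $\eps$ with $n^{-1/4}\le\eps\le c_0/\ln n$, the preference protocol converges in $O(1/\eps)$ expected rounds.
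\end{theorem}
\begin{proof}
See Appendix~\ref{app:bit}.
\end{proof}

Taking $\eps=c_0/\ln n$ gives $O(\log n)$ rounds in expectation and $O(\log^2 n)$ rounds with high probability. The expected time is optimal for constant sample size, whatever the memory.\footnote{Run a protocol with $z=0$ and with $z=1$, using the same initial states of the other agents, the same samples and the same coins. The expected number of agents on which the runs differ grows by a factor of at most $\ell+1$ per round. Once both runs have converged, they differ on all $n$ agents.}

The population behaves as a relaxation oscillator, in the manner of \citet{fitzhugh61}. Oscillations have also been used for dissemination with messages by \citet{dudek18}. An opinion that has just taken over is favored by enough preferences to keep its rival's growth rate below $1$. The preferences are nearly frozen for a leap of order $\log n$ rounds, which is long enough to eliminate the rival. Later they turn, and the rival's growth rate rises above $1$. This has no effect unless the rival opinion is still present, as it is when the source holds it.

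\section{Discussion}

Memoryless agents can spread a bit in polylogarithmic time with slightly more than $\log_{5/4}n$ samples per round, and they cannot do so with slightly fewer. With one bit of memory, three samples are enough. In both settings, the issue is how to make the number of dissenters fall by a factor of $n$ without making the source harmless. Samples achieve this in one round, and memory achieves it over one leap.

Several questions remain. Our lower bound applies to the undamped minority rule, but our upper bound does not, and we do not know whether that rule attains the threshold. The constants in our upper bounds are very large, so the results say little about small populations. We have also not determined the best running time above the threshold. Finally, it would be interesting to know whether constant memory and constant sample size suffice when the transition probabilities may not depend on $n$ at all.

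\appendix
\section{Appendix}

\subsection{The Mean Map of Damped Minority} \label{app:map}

Let $Q_k(x)=\Pr[\Bin(\ell,x)\le k]$ and $\sigma(p)=d(p)\sqrt{\ell\ln(1/d(p))}$. The function $\sigma$ increases with $d(p)$. Moreover, if $d(q)\ge\gamma\, d(p)$ with $\gamma\le1$, then $\sigma(q)\ge\gamma\,\sigma(p)$. We first show that binomial tails are steep.

\begin{lemma} \label{lem:tail}
For $0\le k<\ell$ and $0<x<1$, we have $-Q_k'(x)\ge\sigma(Q_k(x))/4$.
\end{lemma}
\begin{proof}
Since $Q_k(x)=1-Q_{\ell-1-k}(1-x)$, we may assume $q=Q_k(x)\le1/2$. The function $Q_k$ is the survival function of a beta distribution with log-concave density, so $\psi=-\ln Q_k$ is convex. Choose $x_0<x$ with $Q_k(x_0)=3/4$. Hoeffding's inequality gives
$$x\le k/\ell+\sqrt{\ln(1/q)/(2\ell)}, \qquad x_0\ge k/\ell-\sqrt{(\ln4)/(2\ell)}.$$
Hence $x-x_0\le2\sqrt{\ln(1/q)/\ell}$. Also $\psi(x)-\psi(x_0)=\ln(3/(4q))\ge\frac12\ln(1/q)$. Convexity gives $\psi'(x)\ge\frac14\sqrt{\ell\ln(1/q)}$, and $-Q_k'(x)=q\,\psi'(x)$.
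\end{proof}

Now fix $\eta$, let $\ell$ be as in Theorem~\ref{thm:upper}, and put $\zeta=n^{-1-\eta/2}$. The relative entropies of Bernoulli$(1/2)$ and of Bernoulli$(0)$ with respect to Bernoulli$(1/5)$ both equal $\ln(5/4)$. By the Chernoff bound and continuity, we can therefore fix $\delta\in(0,1/20)$ so that for large $n$,
\begin{equation} \label{eq:tails}
\begin{aligned}
\Pr[\Bin(\ell-1,x)\ge(\ell-1)/2]&\le\zeta &&\text{for } x\le1/5+\delta,\\
\Pr[\Bin(\ell-1,x)\le k_1]&\le\zeta &&\text{for } x\ge1/5-\delta.
\end{aligned}
\end{equation}
Let $b=k_0/\ell$ and $\lambda=1/(5b)$. These tend to the constants $\beta$ and $1/(5\beta)$. We fix $\beta$ so small that for large $n$,
\begin{equation} \label{eq:lambda}
\ln\lambda\ge2\cdot10^5/\delta^2 .
\end{equation}
In particular $b<\delta/20$. Note that $F(1-x)=1-F(x)$. Define
\begin{align*}
J_1&=\{x\in[b,1/5] : 1/5+\delta/2\le F(x)\le1-1/n\},\\
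J_2&=\{x\in[1/5,4/5] : 1/n\le F(x)\le1-1/n\},\\
J_3&=\{1-x : x\in J_1\}.
\end{align*}

\begin{lemma} \label{lem:map}
There is a constant $c>0$ such that for large $n$:
\begin{itemize}
\item[(a)] $|F'/\lambda-1|\le n^{-c}$ on $[0,b/2]$, and $\lambda/3\le F'\le2\lambda$ on $[0,b]$.
\item[(b)] $F\le1/5+o(1)$ on $[0,\delta/2]$, and $F\ge1/5-o(1)$ on $[b,1/5]$.
\item[(c)] $F\ge1-o(1/n)$ on $[1/5-\delta,\,1/5+\delta]$.
\item[(d)] Each of $J_1,J_2,J_3$ is an interval inside $[\delta/2,\,1-\delta/2]$ on which $F$ is monotone and $|F'|\ge\delta\,\sigma(F)/6$.
\end{itemize}
\end{lemma}
\begin{proof}
For any function $h$, the derivative of $\E\,h(\Bin(\ell,x))$ is $\ell\,\E[h(k+1)-h(k)]$, where $k\sim\Bin(\ell-1,x)$. Let $U(x)=\frac15\E\min(\Bin(\ell,x)/k_0,\,1)$. By~\eqref{eq:tails},
\begin{align}
F&=U+\tfrac45(1-Q_{k_1})+O(\zeta) &&\text{on } [0,\,1/5+\delta], \label{eq:left}\\
F&=Q_{(\ell-1)/2}+O(\zeta) &&\text{on } [1/5-\delta,\,4/5+\delta], \label{eq:mid}
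\end{align}
and both equations may be differentiated, with error $O(\ell\zeta)$.

We have $U'(x)=\lambda\Pr[\Bin(\ell-1,x)<k_0]$. This probability is $1-n^{-\Omega(1)}$ for $x\le b/2$, and it is at least $1/2-o(1)$ for $x\le b$. For $x\le\delta/2$, both $1-Q_{k_1}$ and its derivative are $n^{-\Omega(1)}$. This proves (a). Part (b) follows because $U$ is increasing, $U\le1/5$, and $U(b)=1/5-o(1)$. Part (c) follows from~\eqref{eq:tails} and~\eqref{eq:mid}.

For (d), take $x\in J_1$ and write $q=Q_{k_1}(x)$. Since $U\le1/5$, equation~\eqref{eq:left} gives $1-q\ge\delta/2$. Since $1/5-U\le q/5$, it also gives $1-F\le q+O(\zeta)$, so $q\ge(1-F)/2$. Thus $d(q)\ge\delta\,d(F)$. By Lemma~\ref{lem:tail},
$$F'\ge\delta\,\sigma(F)/5-O(\ell\zeta)\ge\delta\,\sigma(F)/6,$$
where we used $\sigma(F)\ge1/n$. On $J_2$, equation~\eqref{eq:mid} gives $d(Q_{(\ell-1)/2})\ge d(F)/2$, so $-F'\ge\sigma(F)/8-O(\ell\zeta)$, which is also enough. The set $J_3$ is the mirror image of $J_1$.

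In each of the three ranges of $x$, the derivative has a fixed strict sign whenever $F$ lies in the specified closed interval. Hence $F$ can pass through that interval only once, and each of the three sets is an interval. Their location follows from (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}: Upper Bound on the Number of Rounds} \label{app:upper}

Given $X_t=i$, the next count is $z+\Bin(n-1,F(i/n))$. Write $\tilde\imath=\min(i,n-i)$, and let $i_0$ be a large constant, to be chosen after $\beta$. We divide the counts into three kinds:
\begin{itemize}
\item \emph{rare}, if $i_0\le\tilde\imath\le bn$;
\item \emph{steep}, if $i/n\in J_1\cup J_2\cup J_3$;
\item \emph{exits}, otherwise.
\end{itemize}
We first show that an exit leads to the correct consensus with constant probability. We then show that an exit is reached within $O(\log^2 n)$ rounds. Exchanging the two opinions preserves the protocol and the three kinds, and we use this symmetry freely.

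\begin{lemma} \label{lem:exit}
From an exit, with probability $\Omega(1)$, all agents other than the source agree within two rounds.
\end{lemma}
\begin{proof}
Let $x=i/n\le1/2$. If $i<i_0$, then $F(x)\le2\lambda i_0/n$, so all these agents adopt $0$ with probability $\Omega(1)$. If $d(F(x))<1/n$, they all agree in the next round with probability at least $1/e$. In the remaining case $x\in(b,1/5]$ and $1/5-o(1)\le F(x)<1/5+\delta/2$. With probability $1-o(1)$ the next frequency is then within $\delta$ of $1/5$. By Lemma~\ref{lem:map}(c), they all adopt $1$ in the round after that with probability $1-o(1)$.
\end{proof}

\begin{lemma} \label{lem:wrong}
If all agents other than the source hold the wrong opinion, the protocol converges within $O(\log n)$ rounds with probability $\Omega(1)$.
\end{lemma}
\begin{proof}
Let $z=1$ and $X_0=1$. Let $K$ be a large constant, and choose $t=O(\log n)$ so that $y=2bn/\lambda^t$ lies in $[K,\lambda K)$. Since $X_1-1$ is binomial with mean $\lambda+o(1)$, we have $X_1=\lceil y\rceil$ with probability $\Omega(1)$.

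Suppose $K\le X_s\le bn/2$. By Lemma~\ref{lem:map}(a) and Chebyshev's inequality, $X_{s+1}$ equals $\lambda X_s$ up to a relative error $O(X_s^{-1/4}+n^{-c})$, except with probability $O(X_s^{-1/2})$. While this holds the count at least doubles in each round. The relative errors and the failure probabilities therefore sum to $O(K^{-1/4})+o(1)$. For large $K$ it follows that, with probability at least $1/2$, the count $X_{1+s}$ is within a factor $2$ of $y\lambda^s$ for all $s\le t$. (For $s<t$ this keeps the count below $4bn/\lambda\le bn/2$, as required.)

Then $x_{1+t}\in[b,4b]\subset[b,\delta/2]$, where $F=1/5+o(1)$. As in the previous proof, all agents hold opinion $1$ two rounds later with probability $1-o(1)$.
\end{proof}

Now we define the weights. For real $u\in[16,n/2]$ let
$$s(u)=2-\sqrt{\frac{\ln(n/u)}{\ln n}}, \qquad M(u)=(1-u^{-1/4})\,s(u).$$
Then $1/2\le M\le2$ and $M$ is increasing. Also $M(u)/u$ is decreasing, because the derivative of $\ln M$ with respect to $\ln u$ is at most $1/4+o(1)$. With $A=\delta/100$, put
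$$w(i)=A\,M(\tilde\imath)/\tilde\imath \quad\text{for rare } i, \qquad w(i)=1/n \quad\text{for steep } i.$$
The factor $1-u^{-1/4}$ will absorb the effects of small counts. The factor $s(u)$ will absorb the mass that arrives from steep counts.

\begin{lemma} \label{lem:weight}
Let $p(i,j)$ be the transition probabilities. If $i_0$ is a large enough constant, then for large $n$ and every rare or steep $j$,
$$\sum_{i \text{ rare or steep}} w(i)\,p(i,j)\le\Bigl(1-\frac1{\ln n}\Bigr)w(j).$$
\end{lemma}
\begin{proof}
By symmetry assume $j\le n/2$, with $z$ arbitrary. Put $D=\ln(n/j)$ and $B(q)=\Pr[z+\Bin(n-1,q)=j]$, so that $p(i,j)=B(F(i/n))$.

\emph{Three facts about $B$.} The function $B$ is unimodal, and
\begin{equation} \label{eq:B}
\max B\le j^{-1/2}, \qquad \int_0^1B(q)\,dq=\frac1n, \qquad \int_0^1\frac{B(q)}{\sigma(q)}\,dq\le\frac{16}{j\sqrt{\ell D}}.
\end{equation}
To see this, let $N=n-1$ and $y=j-z$, and note that $N/(y(N-y))\le4/j$. Stirling's formula gives $\max B\le\sqrt{N/(2\pi y(N-y))}$. The second fact is a beta integral.

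For the third, $B(q)/(q(1-q))$ equals $N/(y(N-y))$ times the density of a $\mathrm{Beta}(y,N-y)$ variable $Z$. Since $d(q)\ge q(1-q)$, it is enough to show $\E[(\ln(1/d(Z)))^{-1/2}]\le4/\sqrt D$. If $Z\le e^{-D/2}$, the quantity inside the expectation is at most $\sqrt{2/D}$. It is always at most $(\ln2)^{-1/2}$. Finally $\E Z\le2e^{-D}$, so $\Pr[Z>e^{-D/2}]\le2e^{-D/2}\le2/\sqrt D$. These bounds give the claim.

If $F$ is monotone on an interval $J$, then $B\circ F$ is unimodal there. Comparing the sum with the integral gives
\begin{equation} \label{eq:sum}
\sum_{i/n\in J}p(i,j)\le n\int_JB(F(x))\,dx+j^{-1/2}.
\end{equation}

\emph{Mass from steep counts.} Apply~\eqref{eq:sum} to $J_1,J_2,J_3$, substitute $q=F(x)$, and use Lemma~\ref{lem:map}(d) and $\ell\ge\ln n$. This gives
\begin{equation} \label{eq:steep}
\sum_{i\text{ steep}}w(i)\,p(i,j)\le3\Bigl(\frac6\delta\cdot\frac{16}{j\sqrt{\ell D}}+\frac1{n\sqrt j}\Bigr)\le\frac{300}{\delta\,j\sqrt{D\ln n}}.
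\end{equation}

\emph{Mass from rare counts.} Terms of size $e^{-\Omega(n)}$ are negligible, since $w(j)\ge A/n$. This disposes of all $i\ge n-bn$, for which $F(i/n)\ge4/5-o(1)$. It remains to consider $i_0\le i\le bn$. There are two cases.

\emph{Case 1: $j$ is steep.} Then $j\ge\delta n/2$, so~\eqref{eq:steep} is $o(1/n)$. If $i\le\delta n/(8\lambda)$, then $F(i/n)\le\delta/4$ and the term is negligible. For larger $i$ we have $w(i)\le16A\lambda/(\delta n)$. By~\eqref{eq:sum} and $F'\ge\lambda/3$, the probabilities $p(i,j)$ sum to at most $3/\lambda+o(1)$. The total is at most $(48A/\delta+o(1))/n\le w(j)/2$.

\emph{Case 2: $j$ is rare.} If $i>bn/2$, then $F(i/n)\ge\lambda b/6=1/30>2b$ and the term is negligible. On $[0,b/2]$ the slope of $F$ lies between $\lambda_-$ and $\lambda_+$, where $\lambda_\pm=\lambda(1\pm n^{-c})$. We split the remaining terms at $u=(j-j^{2/3})/\lambda_+$, which is at least $16$ if $i_0$ is large.

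For $i\ge u$, monotonicity gives $w(i)\le AM(u)/u\le AM(j/\lambda)/u$. By~\eqref{eq:sum}, the corresponding probabilities sum to at most $1/\lambda_-+j^{-1/2}$.

For $i<u$, the binomial has mean at most $j-j^{2/3}$, so the Chernoff bound gives $p(i,j)\le\exp(-j^{1/3}/3)$. There are at most $j$ such terms, each of weight at most $2A$.

Consequently there is a constant $K$, depending on $\beta$ but not on $i_0$, such that
$$\frac jA\sum_{i\text{ rare}}w(i)\,p(i,j)\le M(j/\lambda)\,(1+Kj^{-1/3})+o(1/\ln n).$$
Choose $i_0$ so large that $(1-\lambda^{1/4}j^{-1/4})(1+Kj^{-1/3})\le1-j^{-1/4}$ for all $j\ge i_0$. The first term on the right is then at most $(1-j^{-1/4})\,s(j/\lambda)$. Since $D\ge\ln(1/b)\ge\ln\lambda$,
$$s(j)-s(j/\lambda)=\frac{\sqrt{D+\ln\lambda}-\sqrt D}{\sqrt{\ln n}}\ge\frac{\ln\lambda}{3\sqrt{D\ln n}}.$$
Using $1-j^{-1/4}\ge1/2$ and adding~\eqref{eq:steep}, we get
$$\frac jA\sum_iw(i)\,p(i,j)\le M(j)-\frac{(\ln\lambda)/6-3\cdot10^4/\delta^2}{\sqrt{D\ln n}}+o(1/\ln n).$$
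The numerator is at least $3$ by~\eqref{eq:lambda}, and $D\le\ln n$. So the right side is at most $M(j)-2/\ln n\le(1-1/\ln n)M(j)$.
\end{proof}

We can now finish the proof. Iterating Lemma~\ref{lem:weight}, the probability of meeting no exit in $t$ rounds from a rare or steep count $i$ is at most
$$\frac{\sum_jw(j)}{w(i)}\Bigl(1-\frac1{\ln n}\Bigr)^t=O(n^2)\,e^{-t/\ln n}.$$
This is $o(1)$ for $t=\lceil3\ln^2n\rceil$. By Lemmas~\ref{lem:exit} and~\ref{lem:wrong}, from every configuration the correct consensus is reached within $O(\log^2n)$ rounds with probability $\Omega(1)$. That consensus is absorbing, so repeating the argument bounds the expected convergence time by $O(\log^2n)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}: Lower Bound on the Sample Size} \label{app:lower}

The hypothesis on $T$ implies $\ell T\le\sqrt n/20$. We begin with protocols in which a rare opinion does not grow.

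\begin{lemma} \label{lem:stuck}
If $R_1\le1$, $z=1$ and $X_0=1$, then the convergence time exceeds $T$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
We have $P_1(x)\le g_1(0)+\ell x$ and $P_0(x)\le\ell g_0(1)x+\ell^2x^2/2$. Hence
$$\E[X_{t+1}\mid X_t]\le1+X_t\,(R_1+2\ell^2x_t).$$
Stop the process when it first reaches $H=n/(2\ell^2T)$ or more. Until then the growth factor is at most $1+1/T$, so the stopped count has expectation at most $e(T+1)$ at time $T$. The probability of stopping by then is at most $e(T+1)/H<1/2$.
\end{proof}

By this lemma and its mirror image, we may assume $R_0,R_1>1$. Keeping only some of the terms of $F$ gives
\begin{equation} \label{eq:floor}
F(x)\ge R_1x(1-x)^\ell+x^{\ell+1}\ge x\max(x,1-x)^\ell,
\end{equation}
and likewise $1-F(x)\ge(1-x)\max(x,1-x)^\ell$. The next lemma shows that at least one of the two opinions can never fall by a very large factor. Let
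$$\kappa=\frac{(4/5)^\ell}{5(\ell+2)}\ge\frac{(4/5)^\ell}{15\,\ell}.$$

\begin{lemma} \label{lem:fall}
Either $F(x)\ge\kappa x$ for all $x\in[0,1]$, or $1-F(x)\ge\kappa(1-x)$ for all $x\in[0,1]$.
\end{lemma}
\begin{proof}
Suppose $F(x)<\kappa x$ and $1-F(x')<\kappa(1-x')$. By~\eqref{eq:floor} and its mirror image, both $x$ and $x'$ lie in $[1/5,4/5]$.

Let $L=\ell+1$. The value $F(x)$ is the probability that a fixed randomized test outputs $1$ when given $L$ independent Bernoulli$(x)$ bits, namely the agent's opinion and its sample. At least $2^L/(L+1)$ strings have exactly $\lfloor L/2\rfloor$ ones. Each of them has probability at least $(2/5)^L/2$ under both $x$ and $x'$. On each string, the probabilities of the two outputs sum to $1$. Therefore
$$F(x)+1-F(x')\ge\frac{(4/5)^L}{2(L+1)}=2\kappa,$$
which is a contradiction.
\end{proof}

By symmetry assume that $F(x)\ge\kappa x$ for all $x$, and let $z=0$. Given $X_t=i$, the next count is a sum of independent indicators with mean
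$$\mu(i)=iP_1(i/n)+(n-1-i)P_0(i/n).$$
Now put $H=n/(2\ell T)$. We claim that
\begin{equation} \label{eq:mu}
\mu(i)\ge\kappa i/2 \quad\text{for all } i\le n-1, \qquad \mu(i)\ge(1-1/T)\,i \quad\text{for } i\le H.
\end{equation}
Indeed, $\mu(i)\ge nF(i/n)/2$ for $i\le n-2$, and $\mu(n-1)\ge(n-1)(1-1/n)^\ell\ge(n-1)/2$. For $i\le H$, inequality~\eqref{eq:floor} gives $\mu(i)\ge(1-2/n)(1-\ell i/n)\,i\ge(1-1/T)\,i$.

Let $q_r(i)$ be the probability that $X_r=0$ given $X_0=i$. Define $\theta_0=1$ and $\theta_{r+1}=(1-1/T)\,\theta_r/(1+\theta_r)$. By induction, $1/\theta_r\le(r+1)(1-1/T)^{-r}$, which is at most $6T$ for $r\le T$. We show that
\begin{equation} \label{eq:q}
q_r(i)\le e^{-\theta_ri}+r/n \qquad\text{for } 0\le r\le T.
\end{equation}
This is clear for $r=0$. A sum $Y$ of independent indicators with mean $\mu$ satisfies
$$\E e^{-\theta Y}\le\exp(-(1-e^{-\theta})\mu)\le\exp(-\mu\theta/(1+\theta)).$$
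So if~\eqref{eq:q} holds for some $r<T$, conditioning on the first round gives
$$q_{r+1}(i)\le\exp\bigl(-\mu(i)\,\theta_r/(1+\theta_r)\bigr)+r/n.$$
For $i\le H$, the exponential is at most $e^{-\theta_{r+1}i}$ by~\eqref{eq:mu}. For $i>H$, it is at most
$$\exp\Bigl(-\frac{\kappa H}{12T}\Bigr)\le\exp\Bigl(-\frac{n\,(4/5)^\ell}{360\,\ell^2T^2}\Bigr)\le\frac1n$$
by the hypothesis on $T$. This proves~\eqref{eq:q}.

Starting from $X_0=n-1$, the probability of having converged by round $T$ is therefore at most $e^{-(n-1)/(6T)}+T/n<1/2$. \qed

\subsection{Proof of Theorem~\ref{thm:bit}: Convergence with One Bit of Memory} \label{app:bit}

Take $c_0=10^{-8}$. Let $m$ be the fraction of the $n-1$ non-source agents whose preference is $1$. The pair $(x,m)$ is a Markov chain, and we write $(x',m')$ for its next value. Averaged over the non-source agents, the probability of adopting opinion $1$ is
$$f(x,m)=x^3+3x^2(1-x)\frac{1+m}2+3x(1-x)^2\,\frac m2=x+x(1-x)\,G,$$
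where $G=(3m+x-2)/2\in[-1,1]$. Thus
$$\E x'=z/n+(1-1/n)f(x,m), \qquad \E m'=m+\eps(1-x-m).$$
Exchanging the two opinions maps $(x,m,G,z)$ to $(1-x,\,1-m,\,-G,\,1-z)$. The three lemmas below hold for both values of $z$, so their mirror images hold too.

Call a round \emph{regular} if $|x'-f(x,m)|\le n^{-1/3}$ and $|m'-\E m'|\le n^{-1/3}$. By Hoeffding's inequality, the first $n$ rounds are all regular with probability $1-o(1)$. In a regular round $|m'-m|\le2\eps$. The following five regions cover all states:
\begin{center}
\begin{tabular}{ll}
Low: $x<0.05$; & High: $x>0.95$;\\
Up: $x\ge0.05$ and $G\ge0.01$; & Down: $x\le0.95$ and $G\le-0.01$;\\
\multicolumn{2}{l}{Band: $0.05\le x\le0.95$ and $|G|\le0.01$.}
\end{tabular}
\end{center}

\begin{lemma} \label{lem:up}
From Up, with probability $1-o(1)$, the state is in High after $L=\lceil10^4\ln n\rceil$ rounds. If $z=1$, then with probability $1-o(1)$ it is the correct consensus.
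\end{lemma}
\begin{proof}
These rounds form one leap. As long as they are regular, $m$ changes by at most $2\eps L<0.001$ in total. Since $f\ge x$ whenever $G\ge0$, induction shows that $x_t\ge x_0-tn^{-1/3}\ge0.04$ and $G_t\ge0.005$ throughout.

Let $y_t$ equal $1-x_t$ if the first $t$ rounds are regular, and $0$ otherwise. Since $1-f=(1-x)(1-xG)$,
$$\E y_{t+1}\le(1-2\cdot10^{-4})\,\E y_t+(1-z)/n.$$
Thus $\E y_L\le n^{-2}+5000(1-z)/n$, and Markov's inequality gives both claims.
\end{proof}

\begin{lemma} \label{lem:low}
From Low, with probability $\Omega(1)$, the chain reaches Up or $X=0$ within $O(1/\eps)$ rounds.
\end{lemma}
\begin{proof}
Run the chain until the first time $\tau$ at which $x>0.2$ or $m\ge0.7$, and suppose the rounds are regular. Before $\tau$, each round increases $m$ by at least $\eps/20$, so $\tau\le20/\eps$.

Suppose $x_\tau>0.2$. Choose $t<\tau$ with $x_t<0.05\le x_{t+1}$. Since $f\le2x$, we have $x_t\ge0.02$. Since $x$ increased in this round, $G_t\ge-o(1)$, and so $3m_t\ge1.95-o(1)$. As $m_\tau\ge m_t$, we get $G_\tau\ge0.075-o(1)$. The state is in Up.

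Otherwise $m_\tau\ge0.7$, so $G_\tau\ge0.05$. We are done unless $X_\tau\ge1$ and $x_\tau<0.05$. While $x<0.05$, regular rounds preserve the inequality $m\ge0.7$. It is therefore enough to show that $x$ reaches $0.05$.

In this range the next count has mean at least $1.04X$ and variance at most $2X$. By Chebyshev's inequality it is at least $1.02X$, except with probability $5000/X$. Starting from $X\ge10^6$, these failure probabilities sum to less than $1/2$, and $x$ reaches $0.05$ in $O(\log n)$ rounds. Suppose instead that $1\le X<10^6$. Then $X'-z$ is a sum of independent indicators, each of probability $O(1/n)$, whose mean is bounded and at least $1$. By Poisson approximation, $X'\ge10^6$ with probability $\Omega(1)$.
\end{proof}

In Band, random fluctuations must break the tie. The amplification argument is standard for majority dynamics~\citep{doerr11}. Here the unstable point moves with $m$, so we apply the argument to the difference of two runs.

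\begin{lemma} \label{lem:band}
From Band, with probability $\Omega(1)$, the chain leaves Band within $O(\log n)$ rounds.
\end{lemma}
\begin{proof}
Band is convex, and on it
$$\frac{\partial f}{\partial x}=1+(1-2x)G+\frac{x(1-x)}2\ge1.014, \qquad 0\le\frac{\partial f}{\partial m}\le\frac38.$$
Start two independent copies of the chain at the same state. Let $\Delta$ and $\Gamma$ be the differences of their $x$ and $m$ coordinates. Call the pair \emph{separated} if $\Delta>0$ and $|\Gamma|\le\Delta/100$.

If the pair is separated and both copies are in Band, then $\E\Delta'\ge1.009\Delta$ and $|\E\Gamma'|\le(0.01+\eps)\Delta$. By Hoeffding's inequality, both $\Delta'$ and $\Gamma'$ are within $10^{-5}\Delta$ of their means, except with probability $4e^{-c_1n\Delta^2}$ for an absolute constant $c_1>0$. In that event $\Delta'\ge1.008\Delta$ and the pair remains separated. Fix a constant $h$ so large that $\sum_{r\ge0}4\exp(-c_1h^2\,1.008^{2r})\le1/2$.

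In the first round, each agent adopts opinion $1$ with a probability bounded away from $0$ and $1$. By the Berry--Esseen theorem, $\Delta\ge h/\sqrt n$ after this round with probability $\Omega(1)$. At that time $\Gamma$ has mean $0$ and variance $O(\eps/n)$, so $|\Gamma|\le h/(100\sqrt n)$ with probability $1-o(1)$.

Hence with probability $\Omega(1)$, the difference $\Delta$ grows geometrically for as long as both copies stay in Band. Since $\Delta\le1$, one of them leaves within $O(\log n)$ rounds. The copies have the same law, so each leaves with at least half of that probability.
\end{proof}

To finish, let $z=1$. By the lemmas and their mirror images, each of the following steps succeeds within $O(1/\eps)$ rounds with probability $\Omega(1)$:
\begin{itemize}
\item from Band to one of the other four regions;
\item from High to Down or to the correct consensus;
\item from Down to Low;
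\item from Low to Up, since the source rules out $X=0$;
\item from Up to the correct consensus.
\end{itemize}
Any state needs at most five of these steps. The correct consensus is absorbing, because every sample is then unanimous. Repeating the argument bounds the expected convergence time by $O(1/\eps)$. \qed

\end{document}
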